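\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\nrm}[1]{\Vert#1\Vert}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\perim}{\operatorname{perim}}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}}

\begin{document}

\title{A short proof of the long time stability of Kelvin waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kelvin waves are the $m$-fold symmetric rotating vortex patches which bifurcate from the disc. Choi and Jeong proved that they are stable in $L^1$ on any finite time interval, under localized and $m$-fold symmetric perturbations. We prove this theorem in about a page, by inserting one test function, a truncated signed distance to the boundary of the wave, into the vorticity equation. The argument needs no variational or spectral analysis, and it also avoids the particle trajectories, compactness and uniqueness theory behind the general continuity theorems for the Euler equations. It shows that an initial $L^1$ error $\delta\le 1$ is at most $Ce^{Ct}\delta^{1/2}$ at time $t$, for every rotating patch with $C^2$ boundary and with no symmetry or support condition. As an application, we recover the theorem of Choi and Jeong on perimeter growth.
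\end{abstract}

\tableofcontents

\section{Introduction}

Rigidly rotating patches are among the simplest coherent motions of a planar ideal fluid. They solve the incompressible Euler equations
\begin{equation}\label{eq:Euler}
\left\{
\begin{aligned}
&\partial_t\omega+u\cdot\nabla\omega=0,\\
&u=K*\omega,\qquad K(x)=\frac{x^\perp}{2\pi|x|^2},
\end{aligned}
\right.
\end{equation}
for the vorticity $\omega$ and the velocity $u$ on $\R^2$, where $x^\perp=(-x_2,x_1)$. Let $R_\alpha$ be the counterclockwise rotation by the angle $\alpha$, and let $B_r=\{|x|<r\}$. A bounded open set $A$ is a \emph{$V$--state} with angular velocity $\Omega$ if $\one_{R_{\Omega t}A}$ solves \eqref{eq:Euler}. For an integer $m\ge2$ and small $\beta>0$, the \emph{Kelvin wave} is the $V$--state
\[
A^{m,\beta}=\{(r,\theta): r<1+g^{m,\beta}(\theta)\},\qquad g^{m,\beta}(\theta)=\beta\cos(m\theta)+o(\beta),
\]
whose angular velocity we denote by $\Omega^{m,\beta}$. It is $m$-fold symmetric, that is, invariant under $R_{2\pi/m}$. For $m=2$ these sets are the Kirchhoff ellipses. For general $m$ their construction is due to Burbea \cite{Bur} and to Hmidi, Mateu and Verdera \cite{HMV}, who also proved that the boundary is smooth.

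This paper gives short proofs of the two theorems of Choi and Jeong \cite{CJ} on these waves:

\medskip
\emph{Long time stability} (Theorem \ref{thm:CJ}). On a prescribed time interval, a patch which starts close enough to the Kelvin wave in $L^1$ follows the rotating wave.

\medskip
\emph{Perimeter growth} (Theorem \ref{thm:inst}). Arbitrarily close to the Kelvin wave, there are patches of perimeter at most $20$ which reach perimeter $M$ within a time of order $M$.

\subsection{Main results}

We begin with the main theorem of \cite{CJ}.

\begin{theorem}[{Stability, \cite[Theorem 1.1]{CJ}}]\label{thm:CJ}
For every integer $m\ge2$ there are $\beta_1>0$ and $r'>1$ with the following property. Given $\beta\in(0,\beta_1]$, $\varepsilon>0$ and $T>0$, one can find $\delta=\delta(m,\beta,\varepsilon,T)>0$ such that, whenever $A_0\subset B_{r'}$ is an $m$-fold symmetric open set with $\nrm{\one_{A_0}-\one_{A^{m,\beta}}}_{L^1}\le\delta$, the solution of \eqref{eq:Euler} starting from $\one_{A_0}$ obeys
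\[
\sup_{t\in[0,T]}\big\Vert\omega(t)-\one_{R_{\Omega^{m,\beta}t}A^{m,\beta}}\big\Vert_{L^1}\le\varepsilon .
\]
\end{theorem}

We prove it in the following stronger form.

\begin{theorem}[Quantitative stability]\label{thm:main}
Let $A$ be a $V$--state with $C^2$ boundary and angular velocity $\Omega$. There is $C=C(A,\Omega)>0$ such that, if $0\le\omega_0\le1$ and $\nrm{\omega_0-\one_A}_{L^1}\le1$, then the solution of \eqref{eq:Euler} starting from $\omega_0$ obeys
\begin{equation}\label{eq:main}
\nrm{\omega(t)-\one_{R_{\Omega t}A}}_{L^1}^2\le Ce^{Ct}\,\nrm{\omega_0-\one_A}_{L^1}\qquad\text{for all }t\ge0.
\end{equation}
\end{theorem}

\begin{remark}
Thus Theorem \ref{thm:CJ} holds with $\delta=\min\{1,C^{-1}e^{-CT}\varepsilon^2\}$, and both the symmetry of $A_0$ and the condition $A_0\subset B_{r'}$ can be dropped. The smallness of $\beta$ serves only to ensure that the wave exists and has a $C^2$ boundary.
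\end{remark}

For a patch, the proof follows a single quantity $F(t)$: the area of the symmetric difference between the patch and the rotating wave, weighted by a truncated distance to the boundary of the wave. This quantity controls the square of the $L^1$ error. It is also an \emph{affine} function of the vorticity, so its derivative can be read off from \eqref{eq:Euler}. Two elementary cancellations in the kernel $K$ then give $F'\le CF$.

The second theorem of \cite{CJ} is a consequence of stability.

\begin{theorem}[{Instability, \cite[Theorem 1.5]{CJ}}]\label{thm:inst}
For every integer $m\ge2$ there is $C'>0$ such that the following holds for all sufficiently small $\beta>0$. Given $M,\delta>0$, one can find an $m$-fold symmetric domain $A_0$ with $C^\infty$ boundary such that
\[
\nrm{\one_{A_0}-\one_{A^{m,\beta}}}_{L^1}\le\delta,\qquad \perim(A_0)\le20,\qquad \sup_{t\in[0,C'M]}\perim(A(t))\ge M,
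\]
where $\one_{A(t)}$ is the solution starting from $\one_{A_0}$.
\end{theorem}

\subsection{Previous works on stability of vortex patches}

Stability of the disc in $L^1$ was established by Wan and Pulvirenti \cite{WP}, and a short proof was found by Sideris and Vega \cite{SV}. Tang \cite{Tang} and Wan \cite{Wan} studied rotating patches as constrained maximizers of the energy. Building on their work, Choi and Jeong \cite{CJ} prove Theorem \ref{thm:CJ} in three stages. A reduction to graphs and a spectral analysis give orbital stability for as long as the perturbed patch stays in a certain ball. One bootstrap argument then locates the angle of rotation, and another keeps the patch in the ball. Their conditional orbital stability \cite[Proposition 1.3]{CJ}, in which $\delta$ does not depend on $T$, is a separate result that we neither use nor reprove. It cannot follow from \eqref{eq:main} alone, which makes no distinction between stable and unstable $V$--states.

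Since $\delta$ may depend on $T$, Theorem \ref{thm:CJ} is a statement of continuous dependence on the data, and it can also be reached through the theory of Yudovich \cite{Yud}. In particular, it follows from Theorem 1 of Crippa, Semenova and Spirito \cite{CSS}, with no symmetry or support condition. That proof combines compactness, the DiPerna--Lions stability theorem and Yudovich's uniqueness theorem, and it gives no rate. Direct proofs of continuity were given on the torus by Constantin, Drivas and Elgindi \cite{CDE}, using energy estimates for the differences of the velocities and of the vorticities, and in bounded domains by Nguyen \cite{Ng}, using log-Lipschitz flows, Osgood's lemma and mollification. For H\"older continuous vorticities of equal mass, \cite[Theorem 2]{CSS} obtains a H\"older rate from the Lipschitz bound on the velocity, an energy estimate and Sobolev interpolation. Each of these arguments first compares the velocities or the flows, and then needs a further step to return to the vorticity. Our proof estimates the vorticity directly, by calculus and a linear Gr\"onwall inequality. It does not use uniqueness, nor even the Lipschitz continuity of the velocity of the wave.

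The ingredients have clear precedents. For the disc, Sideris and Vega \cite{SV} use the weight $|x|^2-1$, for which the weighted area is conserved, and our inequality \eqref{eq:coercive} is a version of theirs. Volume errors weighted by a truncated signed distance are a standard tool in weak--strong uniqueness for interface problems; see Fischer and Hensel \cite{FH}. The symmetrization of the nonlinear term is that of Delort \cite{Del} and Schochet \cite{Sch}. The recent preprint \cite{PL} uses it with radial test functions to prove uniqueness for radial vortices. The commutator formula \eqref{eq:comm} is modeled on the one of Bertozzi and Constantin \cite{BC}. Our contribution is the observation that these devices together give a closed linear inequality for the weighted area around any $C^2$ rotating patch. We have not found this argument, or the bound \eqref{eq:main}, in the literature.

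In Theorem \ref{thm:inst} the mechanism is differential rotation outside the patch, which we take from \cite{CJ0,CJ}. Near the disc, growth of the perimeter for all time is known; see Brownfield \cite{Br}.

\subsection*{Organization of the paper}

Section \ref{sec:prelim} fixes the notion of solution and records what we need about the waves. Theorems \ref{thm:main} and \ref{thm:CJ} are proved in \S\ref{sec:stab}, and Theorem \ref{thm:inst} in \S\ref{sec:fila}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Two-dimensional incompressible Euler}

If $f\in L^1(\R^2)$ and $|f|\le1$, then $K*f$ is continuous and divergence free. Splitting the integral at $|x-y|=s$, we also get
\begin{equation}\label{eq:K}
\sup_x\int|K(x-y)|\,|f(y)|\,dy\le\inf_{s>0}\Big(s+\frac{\nrm f_{L^1}}{2\pi s}\Big)\le\nrm f_{L^1}^{1/2}.
\end{equation}
This bound justifies all the uses of Fubini's theorem below.

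Let $\omega_0\in L^1$ with $0\le\omega_0\le1$. The Yudovich solution of \eqref{eq:Euler} is transported by an area-preserving flow of homeomorphisms $X(t,\cdot)$; see \cite[Chapter 8]{MB}. In \S\ref{sec:stab} we use only that it is a weak solution in the following sense: $0\le\omega\le1$, the mass $\int\omega(t)\,dx$ is constant, and
\[
\frac d{dt}\int\zeta\omega\,dx=\int(\partial_t\zeta+u\cdot\nabla\zeta)\,\omega\,dx
\]
for all $\zeta\in C^1_c([0,\infty)\times\R^2)$. Such identities are understood after integration over $[0,t]$, for every $t\ge0$. As the mass is constant, we may add a constant to $\zeta$.

In the frame rotating with angular velocity $\Omega$, the vorticity is $\rho(t,x)=\omega(t,R_{\Omega t}x)$. Let $\varphi\in C^1(\R^2)$ be constant outside a compact set. Since $K$ commutes with rotations, the choice $\zeta(t,x)=\varphi(R_{-\Omega t}x)$ gives
\begin{equation}\label{eq:weak}
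\frac d{dt}\int\varphi\rho\,dx=\int\rho\,(K*\rho-\Omega x^\perp)\cdot\nabla\varphi\,dx .
\end{equation}

\subsection{Kelvin waves}\label{subsec:Kelvin}

Let $A$ be a $V$--state with $C^2$ boundary, and define its \emph{relative velocity} by
\[
V:=K*\one_A-\Omega x^\perp .
\]
For $\rho=\one_A$, equation \eqref{eq:weak} says that $\int_AV\cdot\nabla\varphi\,dx=0$ for all $\varphi$. By the divergence theorem, this is the familiar condition that
\begin{equation}\label{eq:tangent}
V\text{ is tangent to }\partial A .
\end{equation}

We quote the following facts from \cite{HMV}. For each $m\ge2$ there is $\beta_1>0$ such that, for $0<\beta\le\beta_1$, the Kelvin wave $A^{m,\beta}$ exists and has $C^\infty$ boundary. Moreover,
\begin{equation}\label{eq:limit}
g^{m,\beta}\to0\ \text{ in }C^1\qquad\text{and}\qquad\Omega^{m,\beta}\to\frac{m-1}{2m}\qquad\text{as }\beta\to0.
\end{equation}
The limits \eqref{eq:limit} are needed only in \S\ref{sec:fila}.

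\section{Stability of Kelvin waves}\label{sec:stab}

\subsection{Outline of the proof}

Let $A$, $\Omega$ and $\omega$ be as in Theorem \ref{thm:main}, and put $d(x)=\dist(x,\partial A)$. Fix $\varphi\in C^2(\R^2)$ with
\begin{equation}\label{eq:phi}
\varphi<0\ \text{ in }A,\qquad\varphi>0\ \text{ outside }\overline A,\qquad\min\{d,1\}\le|\varphi|\le1 .
\end{equation}
To construct it, recall that the signed distance to $\partial A$, negative in $A$, is $C^2$ on $\{d<2s_0\}$ for some $s_0\in(0,1)$. Compose it with a smooth odd function which is concave on $[0,\infty)$ and equal to $1$ on $[s_0,\infty)$. Note that $\nabla\varphi=0$ on $\{d>1\}$, so $\nabla\varphi$ has a finite Lipschitz constant $L$.

Let $w=\rho-\one_A$ be the error in the rotating frame. Since $0\le\rho\le1$, we have $|w|\le1$ and $\varphi w\ge0$. Hence
\[
F(t):=\int\varphi\,w(t)\,dx=\int|\varphi|\,|w(t)|\,dx .
\]
The second expression gives a lower bound for $F$, and the first allows us to differentiate it.

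\begin{proposition}\label{prop:key}
The function $F$ is absolutely continuous, and there are constants $C_0,C_1$, depending only on $A$, $\Omega$ and $\varphi$, such that
\begin{align}
\nrm{w(t)}_{L^1}^2&\le4C_0F(t)&&\text{for all }t\ge0,\label{eq:coercive}\\
F'(t)&\le C_1F(t)+\frac L{4\pi}\nrm{w(t)}_{L^1}^2&&\text{for a.e. }t\ge0.\label{eq:growth}
\end{align}
\end{proposition}

We deduce the stability theorems in \S\ref{subsec:stab} and prove the proposition in \S\ref{subsec:key}.

\subsection{Proof of stability}\label{subsec:stab}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:CJ} assuming Proposition \ref{prop:key}]
The two inequalities give $F'\le\Lambda F$ with $\Lambda=C_1+LC_0/\pi$. Since $|\varphi|\le1$, we conclude that
\[
\nrm{\omega(t)-\one_{R_{\Omega t}A}}_{L^1}^2=\nrm{w(t)}_{L^1}^2\le4C_0e^{\Lambda t}F(0)\le4C_0e^{\Lambda t}\nrm{\omega_0-\one_A}_{L^1}.
\]
This is \eqref{eq:main} with $C=\max\{4C_0,\Lambda\}$. For Theorem \ref{thm:CJ}, take $\beta_1$ from \S\ref{subsec:Kelvin} and any $r'>1$, apply \eqref{eq:main} to $A=A^{m,\beta}$, and set $\delta=\min\{1,C^{-1}e^{-CT}\varepsilon^2\}$.
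\end{proof}

\subsection{Estimates for the weighted area}\label{subsec:key}

\begin{proof}[Proof of Proposition \ref{prop:key}]
The first step proves \eqref{eq:coercive}, and the other three prove \eqref{eq:growth}.

\step{Step 1: Coercivity.} As $\partial A$ is compact and $C^2$, there is $C_0\ge|A|+1$ such that $|\{d<s\}|\le C_0s$ for $0<s\le1$. Using $|w|\le1$ on $\{d<s\}$ and $|\varphi|\ge s$ elsewhere, we find that $N:=\nrm{w(t)}_{L^1}$ satisfies
\[
N\le C_0s+\frac{F(t)}s,\qquad0<s\le1 .
\]
Conservation of mass gives $N\le\nrm{\omega_0}_{L^1}+|A|\le2|A|+1\le2C_0$. If $N>0$ we may therefore take $s=N/(2C_0)$, and \eqref{eq:coercive} follows.

\step{Step 2: The derivative of $F$.} We claim that
\begin{equation}\label{eq:cancel}
\int_AK(x-y)\cdot\nabla\varphi(y)\,dy=0\qquad\text{for every }x\in\R^2 .
\end{equation}
Indeed, $\one_A\nabla\varphi=\nabla f$ a.e., where $f=\min\{\varphi,0\}$ is Lipschitz with compact support. In polar coordinates centered at $x$ we have $K(x-y)\cdot\nabla f(y)=-\partial_\theta f/(2\pi r^2)$, whose integral over each circle is zero.

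Now insert $\rho=\one_A+w$ into \eqref{eq:weak}. It shows that $F$ is absolutely continuous, with
\[
F'=\int(\one_A+w)\,(V+K*w)\cdot\nabla\varphi\,dx .
\]
Here $\int_AV\cdot\nabla\varphi\,dx=0$ because $A$ is a $V$--state, and $\int_A(K*w)\cdot\nabla\varphi\,dx=0$ by Fubini's theorem, the oddness of $K$ and \eqref{eq:cancel}. What remains is
\begin{equation}\label{eq:identity}
F'=\int w\,V\cdot\nabla\varphi\,dx+\int w\,(K*w)\cdot\nabla\varphi\,dx .
\end{equation}

\step{Step 3: The quadratic term.} For $x\ne y$ let
\[
H(x,y):=K(x-y)\cdot\big(\nabla\varphi(x)-\nabla\varphi(y)\big),\qquad\text{so that}\qquad|H|\le\frac L{2\pi}.
\]
Since $K$ is odd, exchanging $x$ and $y$ gives
\[
\int w\,(K*w)\cdot\nabla\varphi\,dx=\frac12\iint H(x,y)\,w(x)w(y)\,dx\,dy\le\frac L{4\pi}\nrm w_{L^1}^2 .
\]

\step{Step 4: The linear term.} By \eqref{eq:cancel} again,
\begin{equation}\label{eq:comm}
V(x)\cdot\nabla\varphi(x)=\int_AH(x,y)\,dy-\Omega x^\perp\cdot\nabla\varphi(x).
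\end{equation}
The matrix $\nabla K(z)$ has operator norm $|K(z)|/|z|$, so $|\nabla_xH(x,y)|\le2L|K(x-y)|$. Integrate this bound along a segment $[x,x']$ for $y$ off the segment, and then over $y\in A$. By \eqref{eq:K},
\[
\int_A|H(x,y)-H(x',y)|\,dy\le2L|A|^{1/2}|x-x'| .
\]
The last term in \eqref{eq:comm} is $C^1$ with compact support. Hence $V\cdot\nabla\varphi$ is Lipschitz on $\R^2$, say with constant $C_1$. It vanishes on $\partial A$, where $V$ is tangent by \eqref{eq:tangent} and $\nabla\varphi$ is normal. It also vanishes on $\{d>1\}$. Therefore $|V\cdot\nabla\varphi|\le C_1\min\{d,1\}\le C_1|\varphi|$ by \eqref{eq:phi}, and the first integral in \eqref{eq:identity} is at most $C_1F$. Together with Step 3, this proves \eqref{eq:growth}.
\end{proof}

\section{Filamentation}\label{sec:fila}

\subsection{Outline of the proof}

We attach $m$ thin arms to the Kelvin wave, so that the new boundary contains a fixed radial segment $\Gamma$. By stability, the relative stream function of the wave is almost constant along the perturbed trajectories. This function is almost radial, so each point of $\Gamma$ stays near the circle on which it starts. The inner end of $\Gamma$ then turns faster than the outer end, and the segment is wound around the unit disc.

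\subsection{Proof of Theorem \ref{thm:inst}}

\begin{proof}
Write $A=A^{m,\beta}$ and $\Omega=\Omega^{m,\beta}$, and set
\[
h=\frac1{12m},\qquad\gamma=\frac13\left(\frac1{2(1+3h)^2}-\frac1{2(1+4h)^2}\right),\qquad C'=\frac1\gamma .
\]

\step{Step 1: Choice of $\beta$.} The relative stream function
\[
\psi^\beta(x)=-\frac1{2\pi}\int_A\ln|x-y|\,dy+\frac\Omega2|x|^2
\]
is $C^1$, and $V=-\nabla^\perp\psi^\beta$. By \eqref{eq:limit} and the local square integrability of the logarithm, $\psi^\beta$ converges uniformly on $B_2$, as $\beta\to0$, to a radial function $\psi^0$ with
\[
\psi^0=-\frac12\ln r+\frac{m-1}{4m}r^2\qquad\text{for }r\ge1 .
\]
Since $(1+6h)^2<m/(m-1)$, there is $c=c(m)>0$ such that $\partial_r\psi^0\le-c$ for $1\le r\le1+6h$. We take $\beta$ so small, depending only on $m$, that
\begin{equation}\label{eq:beta}
\nrm{g^{m,\beta}}_{L^\infty}<h,\qquad\perim(A)<7,\qquad\nrm{\one_A-\one_{B_1}}_{L^1}\le\frac{\gamma^2}2,\qquad\nrm{\psi^\beta-\psi^0}_{L^\infty(B_2)}\le\frac{ch}8 .
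\end{equation}

\step{Step 2: The initial patch.} Given $M,\delta>0$, let $T=C'M$ and choose $\varepsilon>0$ with
\begin{equation}\label{eq:eps}
\varepsilon\le\frac{\gamma^2}2,\qquad T\varepsilon^{1/2}\nrm{\nabla\psi^\beta}_{L^\infty(B_2)}\le\frac{ch}4 .
\end{equation}
For small $\alpha>0$, add to $A$ the sectors $\{r<1+6h,\ 0<\theta-2\pi k/m<\alpha\}$, $0\le k<m$. This increases the area by at most $m\alpha$ and the perimeter by at most $m(14h+2\alpha)=7/6+2m\alpha$. The new boundary contains the segment
\[
\Gamma=\{\theta=0,\ 1+2h\le r\le1+5h\},
\]
and none of its corners lies on $\Gamma$. Round off the corners symmetrically, in neighborhoods so small that $\Gamma$ is untouched. We obtain a smooth, simply connected, $m$-fold symmetric domain $A_0$ with $\Gamma\subset\partial A_0$, $\perim(A_0)\le20$ and $\nrm{\one_{A_0}-\one_A}_{L^1}\le2m\alpha$. By Theorem \ref{thm:main}, we can fix $\alpha\le\delta/(2m)$ so small that $\nrm{w(t)}_{L^1}\le\varepsilon$ on $[0,T]$, with $w$ as in \S\ref{sec:stab}.

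\step{Step 3: Radial confinement.} Let $x\in\Gamma$ and $Y(t)=R_{-\Omega t}X(t,x)$, so that $\dot Y=(V+K*w)(Y)$. Since $V\cdot\nabla\psi^\beta=0$, the bound \eqref{eq:K} gives
\[
\Big|\frac d{dt}\psi^\beta(Y)\Big|\le\varepsilon^{1/2}|\nabla\psi^\beta(Y)|\qquad\text{on }[0,T].
\]
As long as $\big||Y|-|x|\big|\le h$, we have $1\le|Y|\le1+6h$, and \eqref{eq:beta} and \eqref{eq:eps} yield
\[
c\,\big||Y(t)|-|x|\big|\le|\psi^0(Y(t))-\psi^0(x)|\le\frac{ch}4+|\psi^\beta(Y(t))-\psi^\beta(x)|\le\frac{ch}2 .
\]
By continuity,
\begin{equation}\label{eq:confine}
\big||X(t,x)|-|x|\big|\le h\qquad\text{for all }x\in\Gamma,\ t\in[0,T].
\end{equation}
In particular, the whole arc $X(t,\Gamma)$ stays outside $B_1$.

\step{Step 4: Winding.} Let $\Theta(t,x)$ be the continuous polar angle of $X(t,x)$ on $[0,T]\times\Gamma$ with $\Theta(0,\cdot)=0$. By \eqref{eq:beta} and \eqref{eq:eps} we have $\nrm{\omega(t)-\one_{B_1}}_{L^1}\le\gamma^2$, so $|u-K*\one_{B_1}|\le\gamma$ by \eqref{eq:K}. Outside $B_1$ the field $K*\one_{B_1}$ equals $x^\perp/(2|x|^2)$, and therefore
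\[
\Big|\partial_t\Theta-\frac1{2|X|^2}\Big|\le\gamma .
\]
Let $a$ and $b$ be the inner and outer ends of $\Gamma$. By \eqref{eq:confine}, $|X(t,a)|\le1+3h$ and $|X(t,b)|\ge1+4h$. The definition of $\gamma$ now gives
\[
\Theta(T,a)-\Theta(T,b)\ge(3\gamma-2\gamma)T=M .
\]
The length of an arc outside $B_1$ is at least the change of the polar angle along it. So the simple arc $X(T,\Gamma)\subset\partial A(T)$ has length at least $M$. Finally, the boundary of a smooth patch remains a smooth curve for all time \cite{Che,BC}, and its length is the perimeter. Hence $\perim(A(T))\ge M$.
\end{proof}

\end{document}
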